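\documentclass[12pt,leqno]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\la{\lambda}
\def\al{\alpha}
\def\om{\omega}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\ga{\gamma}
\def\de{\partial}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\tr{{\rm tr}\,}
\def\Rad{{\rm Rad}\,}
\def\trans{\,{}^t\!}
\def\A{{\cal A}}
\def\C{{\cal C}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\I{{\cal I}}
\def\S{{\cal S}}
\def\h{{\mathfrak h}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\lan{\langle}
\def\ran{\rangle}
\def\be{\begin{enumerate}}
\def\ee{\end{enumerate}}
\def\noi{\noindent}
\def\qed{\smallskip\hfill Q.E.D.\medskip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Local solvability of dissipative differential operators
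with double characteristics:\\
Sufficient conditions for variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D.~M\"uller has shown that a generic operator
$$L=-\sum_{j,k=1}^m\al_{jk}(x)X_jX_k+\mbox{lower order terms},$$
with sufficiently many real vector fields $X_j$ and complex coefficients, can be locally solvable only where it is essentially dissipative. We take up the converse problem for variable coefficients.

Our main theorem concerns dissipative operators of any order. Under a constant rank hypothesis, which is void if only finitely many doubly characteristic rays lie over the given point, it gives local solvability as soon as the subprincipal symbol satisfies a complex version of Melin's condition. No cone condition is needed, the characteristic set need not be smooth, and the transposed operator need not be hypoelliptic. For real principal symbols we find that eigenvalues of the Hamilton map off the imaginary axis give solvability for all lower order terms.

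On contact manifolds, and for invertible $(\al_{jk})$, we determine exactly which values of the coefficients at a point force a dissipative $L$ to be solvable there. Outside the resulting exceptional set, and under M\"uller's genericity conditions, $L$ is locally solvable at a point if and only if it is essentially dissipative at all nearby points.
\end{abstract}

\section{Introduction}

Let
$$P=\sum_{|\al|\le k}c_\al(x)D^\al,\qquad D=-i\de_x,\quad k\ge1,$$
have smooth complex coefficients on an open subset of $\RR^n$. We call $P$ {\it locally solvable} at $x_0$ if $C_0^\infty(U)\subset P\D'(U)$ for some open neighborhood $U$ of $x_0$. For operators of principal type, this property is decided by the sign condition $({\cal P})$ of Nirenberg and Treves (see \cite[Ch.~26]{H2}). Much less is known in the presence of double characteristics.

We write $p$ for the principal symbol of $P$,
$$p^s:=p_{k-1}+\frac i2\sum_j\de_{x_j}\de_{\xi_j}p$$
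for its subprincipal symbol, $\sigma$ for the canonical symplectic form, and $H_a=(\de_\xi a,-\de_xa)$ for the Hamiltonian vector field of $a$. Put
$$\Sigma_2:=\{(x,\xi):\xi\ne0,\ d_\xi p(x,\xi)=0\},\qquad K:=\Sigma_2\cap\{x=x_0\}.$$
The basic examples are the operators
\begin{equation}\label{L}
L=-\sum_{j,k=1}^m\al_{jk}(x)X_jX_k+\mbox{lower order terms}.
\end{equation}
Here $X_1,\dots,X_m$ are pointwise linearly independent smooth real vector fields with symbols $iq_j$, and $\A=(\al_{jk})=A+iB$, with $A$ and $B$ real and symmetric. Where $\A$ is invertible, $\Sigma_2$ is given by $q_1=\dots=q_m=0$. Let $J$ be the matrix of the Poisson brackets $\{q_j,q_k\}$. Following \cite{M1}, we call $L$ {\it essentially dissipative} at $x$ if $\Re(e^{i\theta}\A(x))\ge0$ for some real $\theta$. For invertible $\A$, the main theorem of \cite{M1} contains the following statement.

\begin{theorem}[M\"uller]\label{Mu}
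Let $m\ge18$. Suppose that at some $(x,\xi)\in\Sigma_2$ the matrices $\A$ and $J$ are invertible, and that $A$, $B$ and $AJB-BJA$ are linearly independent there. If $L$ is locally solvable at $x$, then it is essentially dissipative at $x$.
\end{theorem}

The solvability of $L$ under the assumption that $A(x)\ge0$ for all $x$ is singled out in \cite{M1} as the main remaining problem. The results available for it are chiefly of two kinds.

Under the cone condition $|B|\le CA$, solvability follows for suitable $p^s$ from the hypoellipticity of the transposed operator (Sj\"ostrand \cite{Sj}; see \cite[Ch.~22]{H2}). Related semiclassical estimates, with a subellipticity condition in place of the cone condition, are due to Hitrik and Pravda-Starov \cite{HP}.

Beyond hypoellipticity, there is a detailed theory of left-invariant operators on two-step nilpotent groups. It is due to M\"uller and Ricci \cite{MR1,MR2} for real $\A$ and under the cone condition, and to M\"uller \cite{M2} for large classes of dissipative $\A$. It rests on explicit formulas, which are not available for variable coefficients. For other classes of doubly characteristic operators see, e.g., \cite{MU,FP}.

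In this article we give sufficient conditions which require neither hypoellipticity nor invariance. Their formulation needs some notation for quadratic forms.

\medskip
Let $Q$ be a complex quadratic form on $\RR^{2n}$ with $\Re Q\ge0$. Let $F$ be the linear map $Y\mapsto-iH_Q(Y)$ of $\CC^{2n}$; its spectrum is symmetric about $0$. Counting eigenvalues with their algebraic multiplicities, we put
$$\nu(Q):=\frac12\sum_{\la\in{\rm spec}\,F,\ \Re\la>0}\Re\la .$$
For real $Q\ge0$ this is the positive trace which occurs in Melin's inequality \cite{Me}. Let $S$ be the space of real vectors in the sum of the eigenspaces $\ker(F-i\om)$, $\om\in\RR\setminus\{0\}$. The form $Q$ is purely imaginary on $S$ (Lemma \ref{alg}). We call $Q$ {\it tame} if $\Im Q$ is definite on $S$, or if $S=\{0\}$.

When the radical $\Rad Q$ is symplectic or trivial, we define the {\it exceptional set} of $Q$ by
$$\E(Q):=\begin{cases}
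\{\sum_j(l_j+\frac12)\la_j:\ l_j=0,1,2,\dots\},&\text{if $Q$ is tame},\\[1mm]
\{\mu\in\CC:\ \Re\mu\ge\nu(Q)\},&\text{otherwise}.
\end{cases}$$
Here $\la_j$ runs through the eigenvalues of $F$ which lie in the open right half-plane, or on the open imaginary half-axis containing $Q(S\setminus\{0\})$.

We impose the following conditions on $P$.
\be
\item[(H1)] For $x$ near $x_0$ and $\xi\ne0$ there is a nowhere vanishing, locally Lipschitz function $z(x,\xi)$, positively homogeneous of degree $1-k$ in $\xi$, such that $\Re(zp)\ge0$.
\item[(H2)] $dp=0$ on $K$.
\ee
For $\rho\in K$ we then put
\begin{equation}\label{Qrho}
Q_\rho(Y):=\tfrac12z(\rho)\trans Y p''(\rho)Y,\qquad \beta_\rho:=z(\rho)p^s(\rho),
\end{equation}
and we write $F_\rho$ for the map $F$ of $Q_\rho$. Clearly $\Re Q_\rho\ge0$. Along a ray of $K$, the number $\beta_\rho$ is constant and $Q_\rho$ changes only by real symplectic maps.
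\be
\item[(H3)] The number of eigenvalues of $F_\rho$ with positive real part is locally constant on $K$.
\ee
Condition (H3) is void if $K$ consists of finitely many rays. Our main result reads as follows.

\begin{theorem}\label{main}
Assume (H1)--(H3), and that one of the following three conditions holds.
\be
\item[(i)] $\Re\beta_\rho+\nu(Q_\rho)>0$ for every $\rho\in K$.
\item[(ii)] Near every $\rho\in K$, the set $\Sigma_2$ is a symplectic manifold whose codimension equals the rank of $p''_{\xi\xi}(\rho)$. Moreover, $Q_\rho$ is tame and $-\beta_\rho\notin\E(Q_\rho)$.
\item[(iii)] $p$ is real, $z=i|\xi|^{1-k}$, and $|\Im p^s(\rho)|+\nu(Q_\rho)>0$ for every $\rho\in K$.
\ee
Then there are a neighborhood $U$ of $x_0$ and constants $C,M$ such that
\begin{equation}\label{est}
\|u\|_{L^2}\le C\|P^*u\|_{H^M}\quad\text{for all }u\in C_0^\infty(U).
\end{equation}
In particular, $P$ is locally solvable at $x_0$.
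\end{theorem}

In case (iii), $F_\rho$ is a positive multiple of the linearization of $H_p$ at $\rho$. We thus obtain

\begin{cor}\label{strong}
Let $p$ be real, with $dp=0$ on $K$. Suppose that the linearization of $H_p$ has eigenvalues off the imaginary axis at every point of $K$, and that their number is locally constant. Then $P$ is locally solvable at $x_0$, whatever its lower order terms are.
\end{cor}

For hyperbolic operators this hypothesis is effective hyperbolicity, and the conclusion is known from the Cauchy problem \cite{Iw}. The corollary allows any signature of the Hessian. For invariant operators the phenomenon was found by M\"uller and Ricci \cite{MR1}.

\medskip
We say that the operator \eqref{L} is of {\it contact type} at $x_0$ if $n=m+1$ and if $\A$ and $J$ are invertible on $K$. Then $K$ consists of two opposite rays. If also $A(x_0)\ge0$, we define $Q_\rho$ and $\beta_\rho$ by \eqref{Qrho} with $z=1/|\xi|$, and we call $L$ {\it non-resonant} at $x_0$ if $-\beta_\rho\notin\E(Q_\rho)$ on both rays. The models are the operators
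\begin{equation}\label{model}
L_0=-\sum_{j,k=1}^{2d}\al_{jk}X_jX_k+\beta D_n,\qquad \al_{jk},\beta\in\CC,
\end{equation}
on the Heisenberg group $\HH_d$. Here the $X_j$ are the standard left-invariant vector fields, and $x_n$, $n=2d+1$, is the central variable. Non-resonance is exactly the condition on the data at $x_0$ which forces solvability.

\begin{theorem}\label{contact}
\be
\item[(a)] Let $L$ be of contact type at $x_0$, with $A(x)\ge0$ near $x_0$. If $L$ is non-resonant at $x_0$, then it is locally solvable at $x_0$.
\item[(b)] Let $L_0$ be as in \eqref{model}, with $\A$ invertible and $A\ge0$. If $L_0$ is resonant, then there is an operator of the form \eqref{L}, with $A(x)\ge0$ everywhere, which agrees with $L_0$ to infinite order at $0$ and is not locally solvable at $0$. If $L_0$ satisfies in addition $A=0$ and $\nu(Q_\rho)=\Re\beta=0$, then this operator can be chosen with $A(x)\equiv0$.
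\ee
\end{theorem}

Finally, we obtain a converse of Theorem \ref{Mu}. No regularity of the angle $\theta$ as a function of $x$ is assumed. The condition $A(x_0)\ge0$ below is just essential dissipativity at $x_0$, after multiplication of $L$ by a constant.

\begin{theorem}\label{iff}
Let $L$ be of contact type at $x_0$. Assume that $A(x_0)\ge0$, that $A(x_0)$ and $B(x_0)$ are linearly independent, and that $L$ is non-resonant at $x_0$. If $L$ is essentially dissipative at every point near $x_0$, then $L$ is locally solvable at $x_0$.

If, moreover, $m\ge18$ and $A$, $B$, $AJB-BJA$ are linearly independent on $K$, then $L$ is locally solvable at $x_0$ if and only if it is essentially dissipative at every point near $x_0$.
\end{theorem}

For these operators, essential dissipativity thus plays the r\^ole which condition $({\cal P})$ plays for operators of principal type. We do not decide the solvability of individual resonant operators. We make no attempt to optimize $M$ in \eqref{est}, and we do not know whether (H3) can be dropped.

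\medskip
Theorem \ref{main} will be reduced to a maximum principle for the wave packet coefficients of $u$. We choose a packet at which a weighted supremum is almost attained, let it evolve for a long but fixed time, and show that its weighted mass has decreased. The weight should measure the distance to a center-stable manifold of the complex vector field $-izH_p$. As a substitute for this distance we use the minimal discounted cost of following the field by a real curve.

Several ingredients have antecedents. The gain of half the sum of the expansion rates is familiar from spectral gaps at normally hyperbolic trapped sets \cite{GS,NZ,Dy}. Gaussian packets with real centers for complex Hamiltonians come from Graefe and Schubert \cite{GrS}; see also \cite{Ar}. The reduction of an estimate to a Liouville theorem by rescaling follows Simon \cite{Si}. Our Liouville theorem is a dual form of the integration by parts argument of Beals and Greiner \cite{BG} and M\"uller \cite{M2}.

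The article has three further sections. Section 2 deals with quadratic forms and their semigroups. Theorem \ref{main} is proved in Section 3. Section 4 contains the proofs of Theorems \ref{contact} and \ref{iff}, and an application to the Heisenberg group.

\section{On dissipative quadratic forms}

Throughout this section, $Q$ is a quadratic form in $Y=(y,\eta)\in\RR^{2n}$ with $\Re Q\ge0$. We denote by $\pi^+$, $\pi^-$ and $\pi^0$ the spectral projections of $F$ for the open right half-plane, the open left half-plane and the imaginary axis. The map $F$ is skew for $\sigma$, and the polarized form of $Q$ is a constant multiple of $\sigma(Y,FY')$. Hence, for both $\sigma$ and $Q$, the ranges of $\pi^\pm$ are isotropic and orthogonal to the range of $\pi^0$.

On $\CC^{2n}$ we use the linear coordinates $a=(y+i\eta)/\sqrt2$, $b=(y-i\eta)/\sqrt2$ and the Hermitian form
$$\h(Y):=|b|^2-|a|^2=2\,\Im(\bar y\cdot\eta).$$
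If $Y(t)=e^{tF}Y$, then differentiation gives
\begin{equation}\label{mono}
\frac d{dt}\h(Y(t))=4(\Re Q)\big(Y(t),\overline{Y(t)}\big)\ge0 .
\end{equation}
The following lemma is essentially contained in \cite{H3}.

\begin{lemma}\label{alg}
\be
\item[(a)] The spaces $\ker F$ and $\bigoplus_{\om\in\RR\setminus\{0\}}\ker(F-i\om)$ are the complexifications of $\Rad Q$ and $S$. We have $FS=S$ and $\Re Q=0$ on $S$, and the restrictions of $Q$ and $\sigma$ to $S$ have the same radical.
\item[(b)] Suppose that $Q|_S$ is non-degenerate and that $\Rad Q$ is symplectic or trivial. Then the range of $\pi^0$ is the complexification of $S\oplus\Rad Q$, and in suitable real symplectic coordinates
\begin{equation}\label{center}
Q\circ\pi^0=\frac i2\sum_{j\le\frac12\dim S}\om_j(y_j^2+\eta_j^2),\qquad\om_j\in\RR\setminus\{0\}.
\end{equation}
The form $Q$ is tame if and only if all $\om_j$ have the same sign.
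\ee
\end{lemma}

\noi{\bf Proof.} Let $FY=i\om Y$ with $\om$ real. Then $\h(e^{tF}Y)$ is constant, so that $H_{\Re Q}(Y)=0$ by \eqref{mono}. Hence $F$ acts on $Y$ and $\bar Y$ as the real map $H_{\Im Q}$. This gives (a).

In (b), the space $S\oplus\Rad Q$ is symplectic. Its complexified $\sigma$-orthogonal complement is invariant under $F$ and contains no eigenvector with imaginary eigenvalue. This identifies the range of $\pi^0$. Finally, $F|_S$ is real and semisimple with non-zero imaginary eigenvalues, and \eqref{center} is the usual normal form in this situation.
\qed

We denote Weyl quantization by a superscript $w$. By \cite[Sections 4, 5]{H3}, the operators $G_t:=e^{-tQ^w}$, $t\ge0$, form a contraction semigroup on $L^2(\RR^n)$, and $t\mapsto G_t\vp$ is smooth with values in $\S=\S(\RR^n)$ whenever $\vp\in\S$. For a complex linear form $\ell$ we have $[Q^w,\ell^w]=(\ell\circ F)^w$, hence
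\begin{equation}\label{egorov}
\ell^wG_t=G_t\,(\ell\circ e^{tF})^w .
\end{equation}
Let $\phi(y):=\pi^{-n/4}e^{-|y|^2/2}$, so that $a^w\phi=0$. For $Z=(y_0,\eta_0)\in\RR^{2n}$ put $\tau_Z\vp(y):=e^{i(y-y_0)\cdot\eta_0}\vp(y-y_0)$. We recall the expansion
\begin{equation}\label{frame}
\vp=(2\pi)^{-n}\int\lan\vp,\tau_Z\phi\ran\,\tau_Z\phi\,dZ,\qquad\vp\in\S,
\end{equation}
whose coefficients decrease rapidly.

\begin{lemma}\label{proj}
There are $\RR$-linear maps $R_t:\CC^{2n}\to\RR^{2n}$, depending smoothly on $t\ge0$, such that for every $V\in\CC^{2n}$
$$|R_tV-V|\le2e^{2\|F\|t}|\Im V|\qquad\text{and}\qquad\sigma(R_tV-V,\cdot)^w\,G_t\phi=0 .$$
\end{lemma}

\noi{\bf Proof.} The space $\Lambda_t:=e^{tF}\{a=0\}$ is Lagrangian. For $Y\in\Lambda_t$, \eqref{mono} gives
$$2|Y|\,|\Im Y|\ge\h(Y)\ge\h(e^{-tF}Y)=|e^{-tF}Y|^2\ge e^{-2\|F\|t}|Y|^2 .$$
Thus $\Im:\Lambda_t\to\RR^{2n}$ is bijective. Put $R_tV:=V-Y$, where $Y\in\Lambda_t$ and $\Im Y=\Im V$. The form $\sigma(Y,\cdot)\circ e^{tF}$ is a linear combination of the $a_j$, so the second assertion follows from \eqref{egorov}.
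\qed

The next proposition explains the appearance of $\nu(Q)$.

\begin{proposition}\label{decay}
Let $\vp,\psi\in\S$, and let $N\ge0$ be an integer. There is a constant $C$ such that, for all $t\ge0$ and $Z\in\RR^{2n}$,
\begin{eqnarray}
|\lan G_t\vp,\tau_Z\psi\ran|&\le&C(1+t)^Ce^{-\nu(Q)t}\,(1+|Z-\pi^+Z|)^{-N},\label{dec1}\\
|\lan G_t\vp,\tau_Z\psi\ran|&\le&Ce^{N\|F\|t}\,(1+|Z|)^{-N}.\label{dec2}
\end{eqnarray}
\end{proposition}

\noi{\bf Proof.} Write $(a,b)$ for the coordinates of $Y$ and $(a',b')$ for those of $e^{tF}Y$. By \eqref{mono},
$$|b|^2+|a'|^2\le|b'|^2+|a|^2 .$$
Hence $(b',a)$ are linear coordinates for $Y$, and
\begin{equation}\label{contr}
(b,a')=\Xi_t(b',a),\qquad\|\Xi_t\|\le1 .
\end{equation}
In particular, the matrix $\Psi_t:=\de b'/\de b$ is invertible.

Up to sign, each minor of $e^{tF}$ in the coordinates $(b,a)$ is the Jacobian of $2n$ of the functions $a_j,b_j,a'_j,b'_j$ with respect to $(b,a)$. It is therefore the product of $\pm\det\Psi_t$ and a minor of $\Xi_t$, and its modulus is at most $|\det\Psi_t|$. A suitable exterior power of $e^{tF}$ has an eigenvalue of modulus $e^{2\nu(Q)t}$. Consequently,
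\begin{equation}\label{det}
e^{2\nu(Q)t}\le C|\det\Psi_t| .
\end{equation}

We next compute $c_t:=\lan G_t\phi,\phi\ran$. Let $W_t:=(\de a'/\de b)\Psi_t^{-1}$. Since $a'-W_tb'$ depends only on $a$, \eqref{egorov} shows that $(a-W_tb)^wG_t\phi=0$. Write
$$Q=\tfrac12\trans b\,Q_1b+\trans b\,Q_2a+\tfrac12\trans a\,Q_3a,$$
with $Q_1,Q_3$ symmetric. We have $[a_j^w,b_l^w]=\delta_{jl}$, and the range of $b_l^w$ is orthogonal to $\phi$. Hence
$$\dot c_t=-\tfrac12\tr(Q_2+Q_3W_t)\,c_t .$$
On the other hand, $b\circ F=\trans Q_2b+Q_3a$, so that $\dot\Psi_t=(\trans Q_2+Q_3W_t)\Psi_t$. It follows that $c_t^2\det\Psi_t=1$, and \eqref{det} gives $|c_t|\le Ce^{-\nu(Q)t}$.

For $v\in\CC^n$ let $e_v:=\exp(v\cdot b^w)\phi$. Then $a^we_v=ve_v$ and $b^we_v=\de_ve_v$. Up to unimodular factors, the functions $e^{-|v|^2/2}e_v$ are precisely the $\tau_Z\phi$. By \eqref{egorov} and \eqref{contr}, the entire function $E(v,v'):=\lan G_te_v,e_{\bar v'}\ran$ satisfies
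$$(\de_vE,\de_{v'}E)=E\ \Xi_t(v',v).$$
Integrating along rays, we get $|E(v,v')|\le|c_t|e^{(|v|^2+|v'|^2)/2}$. Thus
$$|\lan G_t\tau_Y\phi,\tau_Z\phi\ran|\le|c_t|\le Ce^{-\nu(Q)t}\quad\text{for all }Y,Z\in\RR^{2n}.$$
In view of \eqref{frame}, this proves both estimates for $N=0$.

Finally, for every linear form $\ell$,
$$\ell(Z)\lan G_t\vp,\tau_Z\psi\ran=\lan G_t(\ell\circ e^{tF})^w\vp,\tau_Z\psi\ran-\lan G_t\vp,\tau_Z\bar\ell^{\,w}\psi\ran .$$
We always have $|\ell\circ e^{tF}|\le e^{\|F\|t}|\ell|$. If $\ell\circ\pi^+=0$, then $\ell\circ e^{tF}$ grows at most polynomially. Both estimates now follow by induction on $N$.
\qed

For tame forms we also need a Liouville theorem.

\begin{proposition}\label{liou}
Let $Q$ be tame, with $\Rad Q$ symplectic or trivial, and let $-\beta\notin\E(Q)$. Let $\ga>0$ be smaller than the real part of every eigenvalue of $F$ in the open right half-plane. Let $N,N'\ge0$ be integers with $N\ge N'+2n+2+|\beta|/\ga$. If a continuous linear functional $v$ on $\S$ satisfies
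$$v\circ(Q^w+\beta)=0,\qquad|v(\tau_Z\phi)|\le C(1+|\pi^+Z|)^{-N}(1+|Z|)^{N'},$$
then $v=0$.
\end{proposition}

\noi{\bf Proof.} Let $\I_l$ be the space of homogeneous polynomials of degree $l$ in $\pi^+Y$. The operators $\ell^w$, $\ell\in\I_1$, commute with each other. The map $q^w\mapsto[Q^w,q^w]$ acts on $\I_l$, and its eigenvalues have the form $\sum^+l_j\la_j$, with integers $l_j\ge0$. Here $\sum^+$ denotes a sum over the eigenvalues of $F$ with positive real part.

Let $l$ be the least integer greater than $|\beta|/\ga$. For $q\in\I_l$ and $\vp\in\S$, the coefficient $\lan q^wG_t\vp,\tau_Z\phi\ran$ is a finite sum of terms $\lan G_t\vp,\tau_Z\psi\ran$, multiplied by polynomials of degree at most $l$ in $\pi^+Z$. So \eqref{frame} and \eqref{dec1} give
$$|v(q^wG_t\vp)|\le C|q|(1+t)^C\int(1+|Z|)^{l-N+N'}dZ\le C'|q|(1+t)^C .$$
Since $v=e^{-\beta t}v\circ G_t$, we obtain
$$v(q^w\vp)=e^{-\beta t}v\big((q\circ e^{-tF})^wG_t\vp\big)=O\big(e^{(|\beta|-\ga l)t}(1+t)^C\big).$$
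Letting $t\to\infty$, we see that $v\circ q^w=0$ for all $q\in\I_l$.

Assume that $v\ne0$. Let $l'<l$ be maximal such that $v\circ q^w\ne0$ for some $q\in\I_{l'}$. The subspace $\{q\in\I_{l'}:v\circ q^w=0\}$ is invariant under commutation with $Q^w$. Choose $q$ representing an eigenvector in the quotient, and put $v':=v\circ q^w\ne0$. Then
$$v'\circ\big(Q^w+\beta+{\textstyle\sum^+}l_j\la_j\big)=0,\qquad v'\circ\ell^w=0\quad\text{for }\ell\in\I_1 .$$
We can write $Q=Q\circ\pi^0+\sum_j\ell_j\ell_j'$, where the $\ell_j$ form a basis of $\I_1$ and the $\ell'_j$ are linear. Now $(\ell_j\ell_j')^w=\ell_j^w{\ell'_j}^w+\frac12[{\ell'_j}^w,\ell_j^w]$. Moreover, $\sum_j[{\ell'_j}^w,\ell_j^w]$ is the trace of commutation with $Q^w$ on $\I_1$, which equals $\sum^+\la_j$. Therefore
$$v'\circ\Big((Q\circ\pi^0)^w+\beta+{\textstyle\sum^+}(l_j+\tfrac12)\la_j\Big)=0 .$$
In the coordinates of \eqref{center}, the Hermite functions are eigenfunctions of $(Q\circ\pi^0)^w$, with eigenvalues of the form $i\sum_j(l'_j+\frac12)\om_j$. They span a dense subspace of $\S$, so $v'$ is non-zero on one of them. This gives $-\beta\in\E(Q)$, a contradiction.
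\qed

\section{The a priori estimate}

We now prove Theorem \ref{main}. We may assume that $x_0=0$, that the coefficients of $P$ lie in $C_0^\infty(\RR^n)$, and that (H1) holds for $|x|\le2r_0\le1$. Points of phase space are denoted by $X=(x,\xi)$. We put $K_1:=K\cap\{\frac12\le|\xi|\le2\}$.

By (H3) and compactness, there is a $\ga>0$ such that every non-imaginary eigenvalue $\la$ of every $F_\rho$, $\rho\in K_1$, satisfies $|\Re\la|\ge4\ga$. By the Riesz formula, the projections $\pi^\pm_\rho$ of $F_\rho$ are Lipschitz functions of $\rho\in K_1$. We also fix an upper bound $\Gamma$ for $\|F_\rho\|$ and $|\beta_\rho|$ on $K_1$.

\subsection{Auxiliary results}

The complex vector field
$$V:=-izH_p$$
is locally Lipschitz and invariant under the {\it dilations} $(x,\xi)\mapsto(x,c\xi)$, $c>0$. Its $x$-component vanishes precisely on $\Sigma_2$. By (H2), $V=0$ on $K$, and
\begin{equation}\label{lin}
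V(X)-V(X')=F_\rho(X-X')+O(\ve|X-X'|)
\end{equation}
if $X$ and $X'$ lie within distance $\ve$ of $\rho\in K_1$.

For $|x|\le r_0$ and $\frac14\le|\xi|\le4$ we have the following variant of Glaeser's inequality:
\begin{equation}\label{gla}
|\Im V|\le C\big((\Re zp)^{1/2}+|p|\big).
\end{equation}
Indeed, for small real $Y$,
$$0\le\Re(zp)(X+Y)\le\Re(zp)(X)+\Re\big(z(X)\,dp_X(Y)\big)+C|p(X)||Y|+C|Y|^2 .$$
Hence $|\Im V|=|\Re(z\,dp)|\le t^{-1}\Re zp+C|p|+Ct$ for all small $t>0$, and this implies \eqref{gla}.

For $0<r\le r_0$ let $\C_r:=\{|x|\le r,\ \xi\ne0\}$. We measure complex tangent vectors at $X$ by the dilation invariant norm $|(y,\eta)|_X:=|(y,\eta/|\xi|)|$. For $X\in\C_r$ we define
$$\delta_\pm(X):=\inf\int_0^\infty e^{-\ga t}\,\big|\dot X(t)\mp V(X(t))\big|_{X(t)}\,dt .$$
The infimum is taken over all locally absolutely continuous curves in $\C_r$ with $X(0)=X$. We call the integral the {\it cost} of the curve.

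The functions $\delta_\pm$ depend on $r$ and are dilation invariant. Constant curves show that they are bounded. By running quickly along a short path from one point to another, we see that they are Lipschitz where $\frac14\le|\xi|\le4$. These bounds are uniform in $r$, and they are preserved if we put $\delta_\pm(x,\xi):=\delta_\pm(rx/|x|,\xi)$ for $|x|>r$. For any curve $X:[0,t]\to\C_r$, concatenation gives
\begin{equation}\label{dp}
\begin{split}
\delta_+(X(0))&\le e^{-\ga t}\delta_+(X(t))+\int_0^t|\dot X-V|_X,\\
\delta_-(X(t))&\le e^{-\ga t}\delta_-(X(0))+\int_0^t|\dot X-V|_X .
\end{split}
\end{equation}

The following lemma is the geometric core of the proof. It says that $\delta_\pm$ controls all directions in which $\pm V$ expands.

\begin{lemma}\label{cone}
There is a constant $C_0$, and for every $\kappa\in(0,1)$ there is an $r_\kappa>0$, such that
$$|\pi_\rho^\pm(X-X')|\le C_0\big(\delta_\pm(X)+\delta_\pm(X')\big)+\kappa\,|(I-\pi^\pm_\rho)(X-X')|$$
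whenever $r\le r_\kappa$, $\rho\in K_1$, and $X,X'\in\C_r$ lie within distance $r_\kappa$ of $\rho$.
\end{lemma}

\noi{\bf Proof.} We treat the sign $+$; for the other sign, replace $V$ by $-V$. Fix $t_0$ so large that, with $\Theta:=e^{\ga t_0}$ and for all $\rho\in K_1$,
\begin{equation}\label{rates}
|e^{t_0F_\rho}Y|\ge\Theta^3|Y|\ \text{ if }\pi^+_\rho Y=Y,\qquad|e^{t_0F_\rho}Y|\le\Theta|Y|\ \text{ if }\pi^+_\rho Y=0 .
\end{equation}
Let $\ve>0$ be small, depending on $\kappa$. There is an $\ve'>0$ with the following property.
\be
\item[$(*)$] If $r\le\ve'$, and if a curve $X:[0,t_0]\to\C_r$ satisfies $\frac14\le|\xi(0)|\le4$ and $\int_0^{t_0}|\dot X-V|_X\le\ve'$, then the whole curve lies within distance $\ve^2$ of a single point of $K$.
\ee
Indeed, $|\xi|$ is bounded above and below along such curves. A sequence of them with $\ve'\to0$ has a subsequence converging uniformly to a solution of $\dot X=V(X)$ with $x\equiv0$. This solution lies in $K$, and so it is constant.

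We take $r_\kappa$ small in terms of $\ve$ and $\ve'$. Suppose that the asserted inequality fails. Then there are curves $X(t)$, $X'(t)$ starting at $X$, $X'$ such that the sum $c$ of their costs satisfies
$$C_0c<e_0:=|\pi^+_\rho(X-X')|-\kappa|(I-\pi^+_\rho)(X-X')| .$$
Let $c_j$ be the integral of $|\dot X-V(X)|_X+|\dot X'-V(X')|_{X'}$ over $[jt_0,(j+1)t_0]$. Then $\sum_j\Theta^{-j-1}c_j\le c$.

We shall construct dilations $\mu_j$ and points $\rho_j\in K_1$, starting with $\mu_0=I$ and $\rho_0=\rho$. With the notation
$$Z_j:=\mu_j\big(X(jt_0)-X'(jt_0)\big),\qquad e_j:=|\pi^+_{\rho_j}Z_j|-\kappa|(I-\pi^+_{\rho_j})Z_j|,$$
they will satisfy
\begin{equation}\label{ind}
|\mu_jX(jt_0)-\rho_j|\le2\ve^2,\qquad|Z_j|\le\ve,\qquad e_j\ge\Theta^2e_{j-1}-C_1c_{j-1}.
\end{equation}
The last condition is void for $j=0$. The constant $C_1\ge1$ will be independent of $\kappa$ and $\ve$, and we take $C_0:=2C_1$.

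Suppose that \eqref{ind} holds up to the index $j$. Then
\begin{equation}\label{grow}
e_j\ge\Theta^{2j}(e_0-C_1c)\ge\tfrac12\Theta^{2j}e_0>0 .
\end{equation}
Since $e_j\le C$, it follows that $\Theta^j\le Ce_0^{-1/2}$. Therefore
$$c_j\le\Theta^{j+1}c\le Ce_0^{1/2}\le C'r_\kappa^{1/2}\le\ve' .$$
By $(*)$, the curves $\mu_jX$ and $\mu_jX'$ stay within distance $\ve^2$ of points $\rho'$ and $\rho''$ of $K$ during the interval $[jt_0,(j+1)t_0]$. In particular, $V=O(\ve^2)$ along both curves. Then \eqref{lin} gives $F_{\rho_j}Z_j=O(\ve^2)$, hence $\pi^+_{\rho_j}Z_j=O(\ve^2)$. Since $e_j>0$, we obtain $Z_j=O(\ve^2/\kappa)$.

Let $\mu$ be the dilation for which $\rho_{j+1}:=\mu\rho'$ has the same $|\xi|$ as $\rho_j$, and put $\mu_{j+1}:=\mu\mu_j$. Then $\mu=I+O(\ve^2)$, $\rho_{j+1}=\rho_j+O(\ve^2)$ and $Z_{j+1}=O(\ve^2/\kappa)$. So the first two conditions in \eqref{ind} hold for $j+1$. By \eqref{lin} and Gronwall's lemma,
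$$Z_{j+1}=e^{t_0F_{\rho_j}}Z_j+O(\ve|Z_j|+c_j).$$
Together with \eqref{rates}, this yields
$$e_{j+1}\ge\Theta^3|\pi^+_{\rho_j}Z_j|-\kappa\Theta|(I-\pi^+_{\rho_j})Z_j|-C\ve|Z_j|-C_1c_j\ge\Theta^2e_j-C_1c_j,$$
provided $C\ve\le\kappa(\Theta^2-\Theta)$. This completes the induction. But then \eqref{grow} holds for all $j$, which contradicts $|Z_j|\le\ve$.
\qed

For $0<h\le1$ we introduce the wave packets
$$T_{h,X}\vp(y):=h^{-n/4}e^{i(y-x)\cdot\xi/h}\,\vp\big(h^{-1/2}(y-x)\big).$$
Up to a unimodular factor, $T_{h,X}\tau_Z$ equals $T_{h,X+\sqrt hZ}$. Taylor's formula gives
\begin{equation}\label{taylor}
h^kP\,T_{h,X}=T_{h,X}\Big(p(X)+h^{1/2}(dp_X)^w+h\big(\tfrac12p''(X)^w+p^s(X)\big)+O(h^{3/2})\Big)
\end{equation}
on $\S$, uniformly for bounded $\xi$. Here $p''(X)$ is regarded as a quadratic form. By the Fourier transform, we have for every $M$
\begin{equation}\label{sob}
|\lan T_{h,X}\vp,f\ran|\le Ch^M\|f\|_{H^M}\qquad\text{if }|\xi|\ge\tfrac14,
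\end{equation}
uniformly for $\vp$ in bounded subsets of $\S$.

In cases (i) and (iii) of Theorem \ref{main} we put $N':=0$. In case (ii) we choose an integer $N'$ with $\ga N'>(2n+2)\Gamma$. We then choose an integer $N$ with
$$\ga N>(3N'+2n+2)\Gamma,\qquad N\ge N'+2n+2+\Gamma/\ga .$$
Let $s:=n+2+N'/2$, $M:=s+N/2+1$ and $\Delta_\pm:=h^{-1/2}\delta_\pm$. Our weight is
\begin{equation}\label{weight}
w(h,X):=\begin{cases}
h^s(1+\Delta_+)^{-N}(1+\Delta_-)^{N'}&\text{in cases (i) and (ii)},\\
h^s(1+\max\{\Delta_+,\Delta_-\})^{-N}&\text{in case (iii)}.
\end{cases}
\end{equation}
On the set $\frac14\le|\xi|\le4$ we have, uniformly in $r$,
\begin{equation}\label{temp}
C^{-1}h^{M-1}\le w\le Ch^{n+2},\qquad\frac{w(h,X+\sqrt hZ)}{w(h,X)}\le C(1+|Z|)^{N+N'} .
\end{equation}
For $u\in C_0^\infty(\{|x|<1\})$ we define the norm
$$\|u\|_*:=\|u\|_{L^2}+\sup\Big\{\frac{|\lan T_{h,X}\phi,u\ran|}{w(h,X)}:\ 0<h\le1,\ x\in\RR^n,\ \tfrac12\le|\xi|\le2\Big\}.$$
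It is finite by \eqref{sob}.

\begin{lemma}\label{norm}
For $\frac14\le|\xi|\le4$ and $\vp$ in a bounded subset of $\S$,
$$|\lan T_{h,X}\vp,u\ran|\le Cw(h,X)\|u\|_* .$$
Moreover, $\|u\|_{H^1}\le C\|u\|_*$. The constants do not depend on $r$.
\end{lemma}

\noi{\bf Proof.} For $h\ge\frac14$ the first estimate follows from the $L^2$-bound. For $h<\frac14$ we may replace $(h,\xi)$ by $(h/|\xi|,\xi/|\xi|)$, at the price of dilating $\vp$ and changing $w$ by a bounded factor. So let $|\xi|=1$, and expand $\vp$ by \eqref{frame}. The part where $|Z|\le\frac12h^{-1/2}$ is estimated by the supremum in $\|u\|_*$ and \eqref{temp}. The remaining part is $O(h^\infty)\|u\|_{L^2}$.

Next, let $\vp$ be supported in the unit ball, with $\int\vp=1$. Then
$$\int e^{ix\cdot\xi/h}\,T_{h,X}\vp(y)\,dx=h^{n/4}e^{iy\cdot\xi/h}.$$
Only points with $|x|\le2$ contribute to the pairing with $u$. Hence $|\hat u(\xi/h)|\le Ch^{2+3n/4}\|u\|_*$ for $|\xi|=1$, which gives the second estimate.
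\qed

\begin{proposition}\label{core}
There are $r>0$ and $C$ such that
$$\|u\|_*\le C\big(\|P^*u\|_{H^M}+\|u\|_{L^2}\big)\quad\text{for all }u\in C_0^\infty(\{|x|<r/2\}).$$
\end{proposition}

This proposition implies Theorem \ref{main}. Indeed, by Lemma \ref{norm} and Poincar\'e's inequality, the term $\|u\|_{L^2}$ can be absorbed if $u$ has sufficiently small support. This gives \eqref{est}, and local solvability follows by the Hahn--Banach theorem. The rest of this section is devoted to the proof of the proposition.

\subsection{Propagation of an extremal wave packet}

Assume that Proposition \ref{core} is false. For large $j$ we take $r=r_j:=1/j$, and we find $u_j\in C_0^\infty(\{|x|<r_j/2\})$ with
$$\|u_j\|_*=1,\qquad\|P^*u_j\|_{H^M}+\|u_j\|_{L^2}\le2^{-j}.$$
Choose $h=h_j$ and $X_j=(x_j,\xi_j)$ at which the quotient in the definition of $\|u_j\|_*$ is at least $\frac12$. We suppress the dependence of $h$, $\Delta_\pm$ and $w=w(h_j,\cdot)$ on $j$. With a constant $c>0$ we then have
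\begin{equation}\label{extr}
|\lan T_{h,X_j}\phi,u_j\ran|\ge c\,w(X_j),\qquad|\lan T_{h,X}\vp,u_j\ran|\le Cw(X),
\end{equation}
the second estimate being valid for $X$ and $\vp$ as in Lemma \ref{norm}.

Since $w(X_j)\le2^{1-j}$, the numbers $h_j$ tend to $0$ exponentially fast. In particular, $r_j\ge h^{1/4}$ for large $j$, so that
\begin{equation}\label{out}
\lan T_{h,X}\vp,u_j\ran=O(h^\infty)\qquad\text{if }|x|\ge\tfrac34r_j .
\end{equation}
Thus $|x_j|<\frac34r_j$. Passing to a subsequence, we may assume that $X_j\to\rho=(0,\xi_0)$.

We first remove case (iii). There $-z$ also satisfies (H1). Replacing $z$ by $-z$ interchanges $\delta_+$ and $\delta_-$, changes the sign of $\beta_\rho$, and preserves $\nu(Q_\rho)$. Passing to a subsequence, we may assume that $\max\{\Delta_+,\Delta_-\}(X_j)$ is bounded or tends to infinity. If it is bounded and $\rho\in K$, we choose the sign of $z$ so that $\Re\beta_\rho\ge0$. Otherwise we choose it so that $\Delta_+(X_j)\ge\Delta_-(X_j)$ along a subsequence. In either situation, \eqref{extr} remains true, with a new $c>0$, if $w$ is replaced by the larger weight $h^s(1+\Delta_+)^{-N}$.

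From now on, $w$ is therefore given by the first line of \eqref{weight}. In cases (i) and (iii) we know that
\begin{equation}\label{melin}
\Re\beta_\rho+\nu(Q_\rho)>0\quad\text{if $\rho\in K$ and $\Delta_+(X_j)$ has a bounded subsequence.}
\end{equation}

Apply \eqref{taylor} to $\phi$ at $X=X_j$, and pair the result with $u_j$. By \eqref{sob} and \eqref{extr},
\begin{equation}\label{ell}
|p(X_j)|\le C\big(h^{1/2}|dp(X_j)|+h\big).
\end{equation}
In particular, $p(\rho)=0$.

If $\rho\in K$, we put $Q:=Q_\rho$ and $\beta:=\beta_\rho$. Otherwise we put $Q:=0$ and $\beta:=0$. Let $G_t$ and $R_t$ be associated with $Q$, and let $X_j(t)$ be the real curve defined by
$$\dot X_j=R_tV(X_j),\qquad X_j(0)=X_j .$$
Fix $T>0$. Let $t_j$ be the first time in $[0,T]$ at which $|x_j(t)|=\frac34r_j$, and put $t_j:=T$ if there is no such time.

If $\rho\in K$, then the constant curve $\rho$ solves the differential equation, so that $X_j(t)\to\rho$ uniformly on $[0,T]$. If $\rho\notin K$, then $V(\rho)$ is real by \eqref{gla} and has a non-zero $x$-component, so that $t_j\to0$. In both cases, $X_j(t)\to\rho$ uniformly on $[0,t_j]$, and
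\begin{equation}\label{small}
t_j\sup_{t\le t_j}|dp(X_j(t))|\to0 .
\end{equation}

For $t\le t_j$ we introduce the damping and the deviation
$$I_j(t):=h^{-1}\int_0^t\Re(zp)(X_j),\qquad E_j(t):=h^{-1/2}\int_0^t|\dot X_j-V(X_j)| .$$
Since $dp(V)=0$, \eqref{ell} implies
$$|p(X_j(t))|\le h^{1/2}\Big(C+E_j(t)\sup_{t'\le t_j}|dp(X_j(t'))|\Big).$$
We insert this into \eqref{gla}, and apply Lemma \ref{proj} and the Cauchy--Schwarz inequality. By \eqref{small}, the resulting term containing $E_j(t)$ can be absorbed. For large $j$ we obtain
\begin{equation}\label{dev}
E_j(t)\le C(1+T)e^{2\Gamma T}\big(1+I_j(t)^{1/2}\big),
\end{equation}
with $C$ independent of $T$. Moreover, by \eqref{dp},
\begin{equation}\label{Delta}
\begin{split}
\Delta_+(X_j(t))&\ge e^{\ga t}\big(\Delta_+(X_j)-CE_j(t)\big),\\
\Delta_-(X_j(t))&\le e^{-\ga t}\Delta_-(X_j)+CE_j(t).
\end{split}
\end{equation}
Consequently,
\begin{equation}\label{wt}
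w(X_j(t))\le(1+CE_j(t))^{N+N'}w(X_j)\le C_T\,e^{I_j(t)/2}\,w(X_j).
\end{equation}

Now consider the Gaussian beam
$$\psi_j(t):=\theta_j(t)\,T_{h,X_j(t)}G_t\phi,\qquad
\theta_j(t):=\exp\Big(-\beta t-\frac1h\int_0^t\big(zp(X_j)-i\dot x_j\cdot\xi_j\big)\Big).$$
Notice that $|\theta_j(t)|=e^{-t\Re\beta-I_j(t)}$. For a complex vector $Y'=(y',\eta')$ put $\ell_{Y'}(y,\eta):=i(\eta'\cdot y-y'\cdot\eta)$. Then $\ell_V=-z\,dp$, and
$$\frac d{dt}T_{h,X(t)}=T_{h,X(t)}\big(-ih^{-1}\dot x\cdot\xi+h^{-1/2}\ell_{\dot X}^w\big).$$
We combine this with \eqref{taylor}. The terms of order $h^{-1}$ cancel by the choice of $\theta_j$. The terms of order $h^{-1/2}$ add up to $h^{-1/2}\ell^w_{\dot X_j-V}G_t\phi$, which vanishes by Lemma \ref{proj}. Hence
$$\big(\de_t+z(X_j(t))\,h^{k-1}P\big)\psi_j=\theta_j\,T_{h,X_j(t)}\vp_{j,t},$$
where
$$\vp_{j,t}:=\Big(\big(\tfrac12zp''(X_j(t))-Q\big)^w+zp^s(X_j(t))-\beta+O(h^{1/2})\Big)G_t\phi .$$
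The functions $\vp_{j,t}$ are bounded in $\S$. If $\rho\in K$, they tend to $0$ in $\S$, uniformly in $t$; if $\rho\notin K$, then $t_j\to0$. We pair with $u_j$ and integrate in $t$. Using \eqref{sob}, \eqref{extr} and \eqref{wt}, we find in both cases that
$$\lan\psi_j(t_j),u_j\ran=\lan\psi_j(0),u_j\ran+o(w(X_j)).$$
Thus, for large $j$,
\begin{equation}\label{end}
|\lan\psi_j(t_j),u_j\ran|\ge\tfrac c2\,w(X_j).
\end{equation}

In view of \eqref{out}, this forces $|x_j(t_j)|<\frac34r_j$. Therefore $t_j=T$, and so $\rho\in K_1$. By \eqref{end} and \eqref{wt}, the sequence $I_j(T)$ is bounded. By \eqref{dev}, so is $E_j(T)$.

Finally, we expand $G_T\phi$ in \eqref{end} by means of \eqref{frame}. The region $|Z|\ge h^{-1/4}$ contributes $O(h^\infty)$. On the rest we use \eqref{extr} and the reverse Fatou lemma, which applies by \eqref{temp} and \eqref{wt}. We arrive at the basic inequality
\begin{equation}\label{basic}
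c'\le e^{-T\Re\beta}\int|\lan G_T\phi,\tau_Z\phi\ran|\,W_T(Z)\,dZ,
\end{equation}
where
$$W_T(Z):=\limsup_{j\to\infty}\ e^{-I_j(T)}\,\frac{w(X_j(T)+\sqrt hZ)}{w(X_j)} .$$
The constant $c'>0$ does not depend on $T$, and the limit superior may be taken along any subsequence.

We may assume that each of the sequences $\Delta_\pm(X_j)$ is bounded or tends to infinity. In what follows, all constants are independent of $T$.

\subsection{The case where the packet escapes}

Suppose that $\Delta_+(X_j)\to\infty$. By \eqref{Delta}, the boundedness of $E_j(T)$ and the Lipschitz continuity of $\delta_+$,
$$\limsup_{j\to\infty}\frac{1+\Delta_+(X_j)}{1+\Delta_+(X_j(T)+\sqrt hZ)}\le e^{-\ga T}.$$
The factor of $w$ which involves $\Delta_-$ grows at most by $(1+CE_j(T)+C|Z|)^{N'}$. So \eqref{dev} gives
$$W_T(Z)\le Ce^{-\ga NT}\big((1+T)e^{2\Gamma T}(1+|Z|)\big)^{N'} .$$
By \eqref{dec2}, the right-hand side of \eqref{basic} is then at most
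$$C(1+T)^{N'}\exp\big(T\,[(3N'+2n+2)\Gamma-\ga N]\big).$$
This tends to $0$ as $T\to\infty$, a contradiction.

Suppose next that we are in case (ii), that $\Delta_+(X_j)$ is bounded, and that $\Delta_-(X_j)\to\infty$. Then \eqref{Delta} gives $W_T\le Ce^{-\ga N'T}$. The right-hand side of \eqref{basic} is at most $C\exp(T[(2n+2)\Gamma-\ga N'])$, and we again have a contradiction.

\subsection{The case where the packet is trapped}

\noi{\bf Cases (i) and (iii).} By the preceding subsection, $\Delta_+(X_j)$ is bounded. For fixed $T$, the functions $Z\mapsto\Delta_+(X_j(T)+\sqrt hZ)$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly to a function $f$, and $W_T\le C(1+f)^{-N}$. The possibility $f\equiv\infty$ is excluded by \eqref{basic}.

For fixed $Z$ and large $j$, the point $X_j(T)+\sqrt hZ$ lies in $\C_{r_j}$, and it tends to $\rho$. We apply Lemma \ref{cone}, divide by $\sqrt h$, and let first $j\to\infty$ and then $\kappa\to0$. This gives
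$$|\pi^+(Z-Z')|\le C_0\big(f(Z)+f(Z')\big)\quad\text{for all }Z,Z'\in\RR^{2n}.$$
Choose $Z'$ with $f(Z')\le1+\inf f$. Then
$$W_T(Z)\le C(1+|\pi^+(Z-Z')|)^{-N}.$$
Moreover,
$$|Z-\pi^+Z|+|\pi^+(Z-Z')|\ge|Z-\pi^+Z'|\ge|Z-\Re\pi^+Z'| .$$
Since $N>2n$, \eqref{basic} and \eqref{dec1} now yield
$$c'\le C(1+T)^Ce^{-(\Re\beta+\nu(Q))T}.$$
For large $T$ this contradicts \eqref{melin}.

\medskip
\noi{\bf Case (ii).} Now both sequences $\Delta_\pm(X_j)$ are bounded. Let $m$ be the codimension of $\Sigma_2$ at $\rho$. The vertical vectors in $T_\rho\Sigma_2$ lie in $\ker p''_{\xi\xi}(\rho)$, which has dimension $n-m$. So $\Sigma_2$ is transversal to the fibers near $\rho$. Since $p$ and $d_\xi p$ vanish on $\Sigma_2$, it follows that $dp=0$ on $\Sigma_2$ near $\rho$. By comparing ranks, $\Rad Q=T_\rho\Sigma_2$.

Let $X_j'$ be a point of $\Sigma_2$ in the fiber over $x_j$ which is nearest to $X_j$, and put $Z_j:=h^{-1/2}(X_j-X'_j)$. Then $X_j'\to\rho$. Also $\delta_\pm(X_j')=0$, because $V(X'_j)=0$.

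We claim that $Z_j$ is bounded. Otherwise, along a subsequence, $|Z_j|\to\infty$ and $Z_j/|Z_j|\to Z$. The unit vector $Z$ is vertical and orthogonal to the vertical part of $T_\rho\Sigma_2$, so $Z\notin\Rad Q$. Lemma \ref{cone} gives $\pi^\pm Z=0$, that is, $Z\in S\oplus\Rad Q$. Taylor's formula at $X_j'$ and \eqref{ell} give $Q(Z)=0$. Since $Q$ is tame, this is impossible.

We may thus assume that $Z_j\to Z_0$. By \eqref{extr}, the functionals
$$v_j(\vp):=h^{-s}\lan T_{h,X'_j}\vp,u_j\ran$$
are bounded in $\S'$, so a subsequence converges to some $v\in\S'$. The first estimate in \eqref{extr} shows that $v(\tau_{Z_0}\phi)\ne0$. By \eqref{taylor} at $X'_j$ and \eqref{sob}, we have $v\circ(Q^w+\beta)=0$. Finally, apply the second estimate in \eqref{extr} at $X_j'+\sqrt hZ$. Lemma \ref{cone} and the Lipschitz continuity of $\delta_-$ give
$$|v(\tau_Z\phi)|\le C(1+|\pi^+Z|)^{-N}(1+|Z|)^{N'} .$$
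This contradicts Proposition \ref{liou}. The proof of Proposition \ref{core}, and hence of Theorem \ref{main}, is complete.
\qed

\section{Applications to second order operators}

We begin by showing that pointwise essential dissipativity implies (H1). This is the reason for admitting Lipschitz multipliers.

\begin{lemma}\label{select}
Let $\A(x_0)$ be invertible, let $A(x_0)\ge0$, and let $A(x_0)$ and $B(x_0)$ be linearly independent. If $L$ is essentially dissipative at every point near $x_0$, then there is a Lipschitz function $\zeta$ with $\zeta(x_0)=1$ and $\Re(\zeta\A)\ge0$ near $x_0$.
\end{lemma}

\noi{\bf Proof.} If $\Re(e^{i\theta}\A(x_0))>0$ for some $\theta$, we take $\zeta(x):=1+C|x-x_0|e^{i\theta}$ with $C$ large. So assume that there is no such $\theta$.

Then $\Re(e^{i\theta}\A(x_0))\ge0$ holds only for $e^{i\theta}=1$. Indeed, $e^{i\theta}=-1$ is excluded since $A(x_0)\ne0$. For a non-real $e^{i\theta}$, the two semidefinite matrices $A(x_0)$ and $\Re(e^{i\theta}\A(x_0))$ would have no common kernel, and their sum would be positive definite. By compactness, the set
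$$I(x):=\{t\in\RR:A(x)+tB(x)\ge0\}$$
is therefore a non-empty closed subinterval of $[-1,1]$ for $x$ near $x_0$, and $I(x_0)=\{0\}$. It suffices to prove that
\begin{equation}\label{haus}
{\rm dist}\,(t,I(x'))\le C|x-x'|\qquad\text{for }t\in I(x)
\end{equation}
and $x,x'$ near $x_0$. For then $\zeta(x):=1-i\max I(x)$ has the required properties.

Replacing $B$ by $-B$ if necessary, we may assume that $t<t':=\min I(x')$. For $t''<t'$ close to $t'$, choose unit vectors on which the form $A(x')+t''B(x')$ is negative. In the limit we find a unit vector $v$ with
$$(A(x')+t'B(x'))v=0,\qquad b:=\trans vB(x')v\ge0 .$$
Since $\A(x')v=(i-t')B(x')v$, the norm $|B(x')v|$ is bounded below. Hence there is a constant $b_0>0$ with the following property. If $|y-x'|\le b_0$ and $|b'-b|\le b_0$, then there is a vector $v'$ with
\begin{equation}\label{ift}
\trans v'B(y)v'=b',\qquad|v'-v|\le C(|b'-b|+|y-x'|).
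\end{equation}
By Taylor's formula, there is a bounded vector $g$ such that
\begin{equation}\label{G}
\trans v'(A(y)+t'B(y))v'=g\cdot(y-x')+O(|y-x'|^2+|v'-v|^2).
\end{equation}

We claim that $|g|\le Cb$. This is clear if $b>b_0$. If $b\le b_0$, take $b'=0$ in \eqref{ift}. The left-hand side of \eqref{G} is then non-negative, because $I(y)\ne\emptyset$. Hence $\ve|g|\le C(b+\ve)^2$ for $0<\ve\le b_0$, which proves the claim.

Now put $\ve:=|x-x'|$, and take $y=x$ and $b'=b+\ve$. Since $t\in I(x)$, the left-hand side of \eqref{G} is at least $(t'-t)(b+\ve)$. The right-hand side is at most $C(b\ve+\ve^2)$. This gives \eqref{haus}.
\qed

\noi{\bf Proof of Theorem \ref{contact} (a) and of Theorem \ref{iff}.} Condition (H1) holds with $z=\zeta(x)/|\xi|$. Here $\zeta=1$ in the first theorem, and $\zeta$ is given by Lemma \ref{select} in the second. Near $x_0$, the set $\Sigma_2=\{q_1=\dots=q_m=0\}$ is a symplectic manifold of codimension $m$. On it, $dp=0$ and $p''_{\xi\xi}$ has rank $m$. Condition (H3) is void.

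The forms $Q_\rho$ at two opposite points of $K$ differ by the reflection $(y,\eta)\mapsto(y,-\eta)$. So either both are tame, or neither is. In the first case non-resonance is condition (ii) of Theorem \ref{main}, and in the second it is condition (i). This proves the assertions on sufficiency.

Under the additional hypotheses of Theorem \ref{iff}, Theorem \ref{Mu} applies at all points near $x_0$. If $L$ is locally solvable at $x_0$, it is locally solvable at all nearby points, and so it is essentially dissipative there.
\qed

The proof of Theorem \ref{contact} (b) uses two known results.

The first is Sj\"ostrand's theorem \cite[Theorem 3.5]{Sj}. If $\Re Q>0$, then the eigenvalues of $Q^w$ are the numbers $\sum(l_j+\frac12)\la_j$, the sum being taken over the eigenvalues of $F$ with $\Re\la_j>0$. The eigenfunctions lie in $\S$. The one with all $l_j=0$ is $e^{i\Phi_0}$, where $\Phi_0$ is a quadratic form with $\Im\Phi_0>0$.

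The second is the semiclassical form of H\"ormander's WKB construction \cite{Da,DSZ}. Suppose that the principal symbol $b$ of a semiclassical differential operator $B_h$ vanishes at a point where $\{\Re b,\Im b\}<0$. Then there are smooth $L^2$-normalized functions $f_h$, supported near the base point, such that $B_hf_h=O(h^\infty)$ in every $C^l$-norm, and such that each $C^l$-norm of $f_h$ is bounded by a power of $1/h$.

We write $\|\vp\|_{(l)}$ for the sum of the $L^2$-norms of $y^\al D^{\al'}\vp$, $|\al|+|\al'|\le l$.

\begin{lemma}\label{quasi}
Let $Q$ be a non-degenerate quadratic form on $\RR^{2d}$ with $\Re Q\ge0$, and let $\mu\in\E(Q)$. For every $l$ and every $\ve>0$ there are $Q'$ and $\mu'$ within distance $\ve$ of $Q$ and $\mu$, with $\Re Q'\ge0$, and a function $\vp\in\S$, such that
$$\|\vp\|_{L^2}=1,\qquad\|\vp\|_{(l)}^l\,\|(Q'^{\,w}-\mu')\vp\|_{(l)}\le\ve .$$
If $\Re Q=0$ and $\Re\mu=\nu(Q)=0$, then we can take $\Re Q'=0$.
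\end{lemma}

\noi{\bf Proof.} {\bf Case 1: $Q|_S$ is non-degenerate.} By Lemma \ref{alg}, $Q$ is the direct sum of the form \eqref{center} and a form $Q_1$ whose map $F$ has no imaginary eigenvalues. A small perturbation makes $\Re Q_1$ positive definite, and moves the eigenvalues in the right half-plane only slightly. If $Q$ is tame, Sj\"ostrand's theorem therefore provides an exact eigenfunction with an eigenvalue $\mu'$ close to $\mu$.

If $Q$ is not tame, we may assume that $\om_1>0>\om_2$. Put
$$\zeta:=\mu-\frac12\sum_{\Re\la_j>0}\la_j-\frac i2\sum_j\om_j,$$
so that $\Re\zeta\ge0$. Choose large integers $l_1,l_2$ with $|l_1\om_1+l_2\om_2|\le\om_1$. We replace the coefficient $i\om_1$ in \eqref{center} by $(\zeta-il_2\om_2)/l_1$. This number is close to $i\om_1$ and has non-negative real part. Using the Hermite functions of degrees $l_1$ in $y_1$ and $l_2$ in $y_2$, and ground states in the other variables, we again obtain an exact eigenfunction with $\mu'$ close to $\mu$.

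\medskip
\noi{\bf Case 2: $Q|_S$ is degenerate.} The radical of $Q|_S$ is isotropic and invariant under $F$. It contains a real plane on which $F$ generates rotations. Choose real symplectic coordinates $(y',y'',\eta',\eta'')$, $y'\in\RR^2$, in which this is the $\eta'$-plane and the rotations are the standard ones. Then
$$Q=i\om(y_1\eta_2-y_2\eta_1)+\tilde Q(y',y'',\eta''),\qquad\om\in\RR\setminus\{0\},\quad\Re\tilde Q\ge0 .$$
The quantization of the first term is $\om\de_\theta$, where $\theta$ is the polar angle of $y'$. Since $\nu$ is continuous, we may assume after a small perturbation that $\Re\tilde Q>0$ and $\Re\mu>\nu(Q)$. Put $Q'':=\tilde Q|_{y'=0}$. The map $F$ is block triangular, so that $\nu(Q)=\nu(Q'')$. Let $e^{i\Phi_0(y'')}$ be the ground state of $Q''^{\,w}$. Its eigenvalue $\mu_0$ has real part $\nu(Q)$, and $Q''(y'',\nabla\Phi_0)=0$.

We look for $\Phi=\Phi_0+\Phi_1+\Phi_2$, with $\Phi_1$ bilinear in $(y',y'')$ and $\Phi_2$ quadratic in $y'$, such that
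$$Q(y,\nabla\Phi)=c|y'|^2\quad\text{for some }c\in\CC .$$
The bilinear part of this equation prescribes $(\om\de_\theta+{\cal F})\Phi_1$. Here ${\cal F}$ is the linear vector field in $y''$ obtained by restricting $-iH_{Q''}$ to the invariant subspace $\eta''=\nabla\Phi_0$. It commutes with $\de_\theta$ and has no imaginary eigenvalues, so we can solve for $\Phi_1$. The range of $\de_\theta$ on quadratic forms in $y'$ consists of the forms of trace zero, so we can then solve for $\Phi_2$. Restriction to $y'=0$ identifies the constant term of $e^{-i\Phi}Q^we^{i\Phi}$ as $\mu_0$. Hence, for radial $f\in C_0^\infty(\RR^2)$,
$$Q^w\big(f(y')e^{i\Phi}\big)=(c|y'|^2+\mu_0)f(y')e^{i\Phi},\qquad f(y')e^{i\Phi}\in\S .$$
Since $\Re Q^w\ge0$, we have $\Re c\ge0$. Adding a small multiple of $|y'|^2$ to $Q$ and moving $\mu$ slightly, we may assume that $\Re c>0$ and $(\mu-\mu_0)/c\notin\RR$.

Choose $r_1>0$ so small that $c_1:=\mu-\mu_0-cr_1^2$ has positive real part, and put
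$$Q':=Q+h^2c_1\sum_{j=1}^2(\eta_j-\de_{y_j}\Phi)^2 .$$
The real part of the added term is at least $-Ch^2|y|^2$, so $\Re Q'\ge0$ for small $h$. On functions $f(r)e^{i\Phi}$, $r=|y'|$, the operator $Q'^{\,w}-\mu$ acts through
$$B_h=-h^2c_1(\de_r^2+r^{-1}\de_r)+cr^2+\mu_0-\mu .$$
Its principal symbol is $c_1(\varrho^2-1)+c(r^2-r_1^2)$, where $\varrho$ is dual to $r$. It vanishes at $(r_1,\pm1)$. Since $c_1/c\notin\RR$, the Poisson bracket of its real and imaginary parts has opposite non-zero values at these two points. The WKB construction now yields $\vp$, as a normalized multiple of $f_h(r)e^{i\Phi}$ with $h$ small.

\medskip
Finally, let $\Re Q=0$ and $\Re\mu=\nu(Q)=0$. If $F$ is semisimple, then $S=\RR^{2d}$, and the construction of Case 1 keeps $\Re Q'=0$. Otherwise $\Im Q$ is indefinite. Let $F=F_s+F_n$ be the Jordan decomposition of the real map $F$. By the Jacobson--Morozov theorem, $F_n$ belongs to an $\mathfrak{sl}_2$-triple in the centralizer of $F_s$ in the real symplectic Lie algebra. Let $F_n'$ be the opposite nilpotent element of this triple. For small $\ve_1>0$, the map $F-\ve_1F_n'$ is semisimple with imaginary spectrum, and the corresponding form is still indefinite. Case 1 applies to it.
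\qed

\noi{\bf Proof of Theorem \ref{contact} (b).} The argument is a variant of those in \cite{CR,M3}. By \cite[Lemma 6.1.2]{H1}, local solvability of an operator $L$ at $0$ implies that
\begin{equation}\label{hoe}
\|u\|_{L^2}^2\le M\|u\|_{C^M}\|L^*u\|_{C^M}\quad\text{for all }u\in C_0^\infty(U),
\end{equation}
for some integer $M$ and some neighborhood $U$ of $0$.

We claim that, for every $M$ and every non-empty open $U\subset\HH_d$, there are operators $L'$ of the form \eqref{model} which violate \eqref{hoe}, are arbitrarily close to $L_0$, and satisfy $\Re\A'\ge0$. By left-invariance we may assume that $0\in U$.

Let $\rho$ lie on a resonant ray, and let $\pi$ be the Schr\"odinger representation with the corresponding central character $e^{\pm ix_n}$. Then $d\pi(L_0^*)=\bar Q^w+\bar\beta_\rho$, where $Q$ is the non-degenerate form induced by $Q_\rho$. Moreover, $\E(\bar Q)=\overline{\E(Q)}$. Apply Lemma \ref{quasi} to $\bar Q$ and $-\bar\beta_\rho$, and let $L'$ be the operator with $d\pi(L'^*)=Q'^{\,w}-\mu'$.

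Denote the automorphic dilations of $\HH_d$ by $x\mapsto R\cdot x$. With $\chi\in C_0^\infty((1,2))$ and $\int\chi=1$, put
$$f(x):=\int\chi(\la)\,\lan\pi(\la^{1/2}\cdot x)\vp,\vp\ran\,d\la .$$
This integral defines a continuous sesquilinear map from $\S\times\S$ to $\S(\HH_d)$. The function $L'^*f$ is given by the same formula, with $\la\chi(\la)$ in place of $\chi(\la)$ and $d\pi(L'^*)\vp$ in the first slot. Thus $f(0)=1$. For any given continuous norm $\|\cdot\|$ on $\S(\HH_d)$ and any given $l$, we can make $\|f\|^l\|L'^*f\|$ as small as we like.

Let $u(x):=\chi_0(x)f(R\cdot x)$, where $R\ge1$, and where $\chi_0\in C_0^\infty(U)$ equals $1$ near $0$. If the norm is strong enough, then $E:=\|f\|\ge1$ and
$$\|u\|_{L^2}^2\ge C^{-1}E^{-n}R^{-n-1},\qquad\|u\|_{C^M}\le CER^{2M},$$
$$\|L'^*u\|_{C^M}\le CR^{2M+2}\|L'^*f\|+CER^{-2M-n-2}.$$
So \eqref{hoe} for $L'$ would give
$$1\le CE^{n+1}R^{4M+n+3}\|L'^*f\|+CE^{n+2}R^{-1}.$$
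Take $R=2CE^{n+2}$. Then the inequality fails once $E^l\|L'^*f\|$ is small enough, for a suitable $l$. This proves the claim.

Now choose balls $U_j$ converging to $0$, and functions $\chi_j\in C_0^\infty$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $U_j$. We take their supports disjoint, not containing $0$, and converging to $0$. Let $L_j$ violate \eqref{hoe} with $M=j$ and $U=U_j$. We choose $L_j$ so close to $L_0$ that the coefficients of $\chi_j(L_j-L_0)$ have $C^j$-norm at most $2^{-j}$. Then
$$L:=L_0+\sum_j\chi_j\,(L_j-L_0)$$
has smooth coefficients, satisfies $A(x)\ge0$, and agrees with $L_0$ to infinite order at $0$. It violates \eqref{hoe} for every $M$ and every neighborhood $U$ of $0$. The last assertion of the theorem follows from the last assertion of Lemma \ref{quasi}.
\qed

Let us finally make our condition explicit on the Heisenberg group. For the operator \eqref{L} we have
$$dq_l\circ F_\rho=-2iz(\rho)\sum_j(\A J)_{jl}\,dq_j .$$
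So the non-zero eigenvalues of $F_\rho$ are those of $-2iz(\rho)\A J$, and case (i) of Theorem \ref{main} gives

\begin{cor}\label{heis}
On $\HH_d$, consider an operator with smooth coefficients
$$L=-\sum_{j,k=1}^{2d}\al_{jk}(x)X_jX_k+\beta(x)D_n+\sum_{j=1}^{2d}b_j(x)X_j+c(x).$$
Assume that $\A(x_0)$ is invertible and that $\Re\A\ge0$ near $x_0$. Let $J$ be the standard symplectic matrix, and let $\nu$ be the sum of the positive imaginary parts of the eigenvalues of $\A(x_0)J$. If $|\Re\beta(x_0)|<\nu$, then $L$ is locally solvable at $x_0$.
\end{cor}

For constant $\A$ and $\beta$, and $b_j=c=0$, this bound was obtained in \cite[Theorem 2.1 (i)]{M2}. There $\A$ may be singular, but a reality condition is imposed on the generalized eigenspaces of $\A J$.

\begin{remark}
{\rm Lemma \ref{select} and Theorem \ref{main} do not require $n=m+1$, and cases (i) and (iii) do not require $J$ to be invertible. They therefore apply to operators \eqref{L} of any corank with invertible $\A(x_0)$, for instance to variable coefficient operators on nilpotent Lie groups of arbitrary step. Condition (H3) then asks that the number of non-real eigenvalues of $z\A J$ be locally constant on $K$.}
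\end{remark}

\end{document}
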